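\documentclass[11pt,a4paper,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\G}{\Gamma}
\newcommand{\A}{\mathbf{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\spn}{span}
\numberwithin{equation}{section}

\begin{document}
\title{\Large The spectral excess theorem for arbitrary digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Omidi's spectral excess theorem decides whether a connected normal digraph is distance-regular from its spectrum and one combinatorial invariant, the excess. We show that normality need not be assumed, and that for girth at least three the excess can often be omitted too. First we prove that the mean of the squared moduli of the eigenvalues of any digraph is at most its spectral radius, with equality exactly when all strong components are normal and regular of the same degree. This gives a simple and a weighted variation of the spectral excess theorem with no hypothesis of normality, regularity or diagonalizability. Then we characterize the short distance-regular digraphs of girth at least three, and all distance-regular digraphs of girth three, by their spectrum alone. In particular, a connected normal digraph with $d+1\geq 3$ distinct eigenvalues and girth $d+1$ is distance-regular. Finally we show that every digraph cospectral with a coclique extension of a directed cycle, a doubly regular tournament or a Liebler--Mena digraph is distance-regular.

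\medskip\noindent{\small Keywords: Spectral excess theorem, Distance-regular digraphs, Normal digraphs, Cospectral digraphs, Girth.}\\
{\small AMS subject classification: 05C50, 05E30, 05C20}
\end{abstract}

\section{Introduction}

Our {\it digraphs} have $n\geq2$ vertices and no loops or multiple arcs; two opposite arcs are allowed. Walks, paths and cycles are directed, and {\it connected} means strongly connected. Connectedness is assumed only where it is stated. We write $\partial(u,v)$ for the distance from $u$ to $v$, $D$ for the {\it diameter} and $g$ for the {\it girth}, the length of a shortest cycle.

Let $\A$ be the adjacency matrix of a digraph $\G$ and let $J$ be the all-ones matrix. Then $\G$ is a {\it graph} if $\A=\A^t$, {\it normal} if $\A\A^t=\A^t\A$, and {\it regular of degree $k$} if all in-degrees and out-degrees are $k$. The {\it spectrum} of $\G$ is
\[
\{[\lambda_0]^{m_0},[\lambda_1]^{m_1},\ldots,[\lambda_d]^{m_d}\},
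\]
where the $\lambda_i$ are the distinct eigenvalues, the $m_i$ are their algebraic multiplicities and $\lambda_0$ is the spectral radius. With $\pi_i=\prod_{j\neq i}(\lambda_i-\lambda_j)$, we associate two numbers with the spectrum:
\begin{equation}\label{eq:def}
\varepsilon_1=\frac1n\sum_{i=0}^d m_i|\lambda_i|^2,\qquad
\sigma=n\Big(\sum_{i=0}^d\frac{\pi_0^2}{m_i|\pi_i|^2}\Big)^{-1}.
\end{equation}

The {\it distance matrix} $\A_j$ is the $(0,1)$-matrix whose ones mark the pairs $(u,v)$ with $\partial(u,v)=j$. Let $n\delta_j$ be the number of these pairs, and let $n\delta_j'$ be the total number of shortest paths joining them. We call $\delta_d$ the {\it mean excess}. Following \cite{O}, the {\it simple excess} is $\varepsilon_\G=(\delta'_d)^2/\delta_d$, taken to be zero if $\delta_d=0$.

A connected digraph is {\it distance-regular}, in the sense of Damerell \cite{Da}, if the number of out-neighbours $w$ of $v$ with $\partial(u,w)=j$ depends only on $j$ and $\partial(u,v)$. Those of girth two are the distance-regular graphs \cite{BCN}. One of girth $g\geq3$ is called {\it short} if $D=g-1$ and {\it long} if $D=g$, and no other case occurs. A connected digraph is {\it weakly distance-regular}, in the sense of Comellas et al.\ \cite{CFGM}, if $\A_j$ is a polynomial of degree $j$ in $\A$ for $0\leq j\leq D$.

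The spectral excess theorem of Fiol and Garriga \cite{FG} says that a connected regular graph is distance-regular exactly when $\delta_d=\sigma$. Omidi \cite{O} extended it to connected normal digraphs; see Theorem \ref{omidi}. He deduced that a connected normal digraph is distance-regular if it shares both its spectrum and $\delta_d$ with a distance-regular digraph. Later Shafiei \cite{S} treated digraphs with a normal Laplacian matrix, and Monzillo and Penji\'c \cite{MP} obtained the criterion $\delta_d=\sigma$ for connected regular digraphs in which $\A^t$ is a polynomial in $\A$. The last condition is equivalent to normality. Without normality the spectrum is known to carry less information: van Dam and Omidi \cite{vDO} observed that it does not detect weak distance-regularity, even for regular digraphs with three distinct eigenvalues. This leads to two questions.

\begin{question}\label{q1}
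Do the spectrum and the excess decide whether an arbitrary digraph is distance-regular?
\end{question}

\begin{question}\label{q2}
For digraphs of girth at least three, is the excess needed at all?
\end{question}

The answer to Question \ref{q1} is yes. In Section 3 we prove that $\varepsilon_1\leq\lambda_0$ for every digraph and determine the case of equality. It follows that the spectrum tells whether a digraph is connected, regular and normal. In Section 4 we combine this with Omidi's theorem and find that {\it a digraph is distance-regular if and only if}
\[
m_0=1,\qquad \varepsilon_1=\lambda_0,\qquad \delta_d=\sigma;
\]
see Theorem \ref{simple}. We also bound a weighted excess of every connected digraph by a function of its spectrum, with equality exactly for the distance-regular ones; see Theorem \ref{weighted}.

Question \ref{q2} is the subject of Section 5. We show that {\it a digraph of girth $g\geq3$ is a short distance-regular digraph if and only if}
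\[
m_0=1,\qquad \varepsilon_1=\lambda_0,\qquad g=d+1;
\]
see Theorem \ref{short}. All three conditions are spectral. Hence every digraph cospectral with a short distance-regular digraph is distance-regular. We prove the same for three families of long ones, which to our knowledge contain all the long ones constructed so far; see Theorem \ref{cospectral}. For long distance-regular digraphs outside these families, if any exist, we leave Question \ref{q2} open.

Earlier results in this direction are Omidi's spectral characterization of geodetic distance-regular digraphs among connected normal digraphs \cite{O}, and the theorem of de Caen et al.\ \cite{dC} that a connected tournament with three distinct eigenvalues is doubly regular. See also \cite{J} for the eigenvalues of regular normal digraphs. Theorem \ref{short} may be viewed as a directed counterpart of the girth and odd-girth theorems for graphs \cite{AvF,vH}.

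\section{The spectral scalar product}

In this section, we fix the scalar products and state the results on which Section 4 is built. For complex $n\times n$ matrices put $\langle X,Y\rangle=\frac1n\tr(XY^*)$ and $\|X\|^2=\langle X,X\rangle$. For polynomials of degree at most $d$ put
\[
[p,q]=\frac1n\sum_{i=0}^d m_i\,p(\lambda_i)\overline{q(\lambda_i)}.
\]
The {\it pre-distance polynomials} $\cP_0,\ldots,\cP_d$ are the monic orthogonal polynomials for $[\cdot,\cdot]$, with $\deg\cP_j=j$. They are real, because the spectrum is closed under conjugation. Put $\varepsilon_j=[\cP_j,\cP_j]$. For $d\geq1$ we have $\cP_1=x$, since $\tr\A=0$, so this agrees with \eqref{eq:def}. The number $\varepsilon_d$ is the {\it spectral excess}.

If $\G$ is normal, then $[p,q]=\langle p(\A),q(\A)\rangle$ and these definitions coincide with those of \cite{O}. In general the two products differ, and only $[\cdot,\cdot]$ is determined by the spectrum.

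By orthogonality, $\varepsilon_d$ is the minimum of $[p,p]$ over the monic $p$ of degree $d$. By Lagrange interpolation, the values of such a $p$ are subject only to $\sum_i p(\lambda_i)/\pi_i=1$. So the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:sigma}
\varepsilon_d=\Big(n\sum_{i=0}^d\frac1{m_i|\pi_i|^2}\Big)^{-1}=\Big(\frac{\pi_0}{n}\Big)^2\sigma.
\end{equation}

\begin{theorem}[{\cite{CFGM}}]\label{cfgm}
A connected digraph is distance-regular if and only if it is normal and weakly distance-regular.
\end{theorem}

Thus in a distance-regular digraph $J=\A_0+\cdots+\A_D$ is a polynomial of degree $D$ in $\A$. Hence $\A J=J\A$, the digraph is regular, and $(\A-\lambda_0I)J=0$ shows that $d\leq D$.

\begin{theorem}[{\cite[Theorem 4.2]{O}}]\label{omidi}
A connected normal digraph satisfies $\varepsilon_\G\leq\varepsilon_d$, with equality if and only if it is distance-regular.
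\end{theorem}

We also use Schur's triangularization theorem \cite{HJ}. A matrix $X$ with the same spectrum as $\A$ is unitarily similar to $\Lambda+N$, where $\Lambda$ is diagonal and $N$ is strictly upper triangular. Therefore
\begin{equation}\label{eq:schur}
\|X\|^2=\varepsilon_1+\|N\|^2\geq\varepsilon_1,
\end{equation}
and equality holds if and only if $X$ is normal.

\section{Regular normal digraphs}

In this section, we show that connected regular normal digraphs can be recognized from the spectrum. Taking $X=\A$ in \eqref{eq:schur} compares $\varepsilon_1$ with the mean out-degree, which is not a spectral invariant of a digraph. We therefore apply a diagonal similarity first. This device is familiar from matrix balancing \cite{Os}; here we scale by the square root of the Perron vector.

\begin{theorem}\label{normal}
Every digraph satisfies $\varepsilon_1\leq\lambda_0$. Equality holds if and only if every strong component is normal and regular of degree $\lambda_0$.
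\end{theorem}

\begin{proof}
First let $\G$ be connected, and choose a positive vector $\alpha$ with $\A\alpha=\lambda_0\alpha$. The matrix $B$ with entries
\begin{equation}\label{eq:B}
B_{uv}=\A_{uv}\sqrt{\alpha_v/\alpha_u}
\end{equation}
is similar to $\A$. As $\A$ is a $(0,1)$-matrix, for every $u$ we have
\[
\sum_vB_{uv}^2=\frac1{\alpha_u}\sum_v\A_{uv}\alpha_v=\lambda_0 .
\]
So $\|B\|^2=\lambda_0$, and \eqref{eq:schur} gives $\varepsilon_1\leq\lambda_0$.

Suppose that $\varepsilon_1=\lambda_0$, so that $B$ is normal. The vector $y$ with $y_u=\sqrt{\alpha_u}$ satisfies $By=\lambda_0y$, and hence also $B^ty=\lambda_0y$. But $(B^ty)_v=y_v\sum_u\A_{uv}$. Thus every in-degree is $\lambda_0$, and $\|\A\|^2=\lambda_0=\varepsilon_1$. By \eqref{eq:schur} again, $\A$ is normal. Comparing the diagonals of $\A\A^t$ and $\A^t\A$, we see that every out-degree is $\lambda_0$ too. Conversely, if $\G$ is regular and normal, then $\varepsilon_1=\|\A\|^2=\lambda_0$.

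In general, the spectrum of $\G$ is the union of the spectra of its strong components. Let these have orders $n_j$ and spectral radii $\rho_j$. What we have proved holds trivially for a one-vertex component, so
\[
n\varepsilon_1\leq\sum_jn_j\rho_j\leq n\lambda_0 .
\]
The first inequality is an equality exactly when all components are regular and normal, and the second exactly when all $\rho_j$ equal $\lambda_0$.
\end{proof}

For graphs this is the classical comparison of the mean degree with the spectral radius. Since $n\varepsilon_1\geq\tr\A^2$, it also sharpens the bound $\lambda_0\geq\frac1n\tr\A^2$ of Gudi\~no and Rada \cite{GR}. In the case of equality $m_0$ is the number of strong components, which gives the following.

\begin{corollary}\label{recognize}
A digraph is connected, regular and normal if and only if $m_0=1$ and $\varepsilon_1=\lambda_0$.
\end{corollary}

\section{The spectral excess theorem without normality}

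In this section, we answer Question \ref{q1} with a simple and a weighted variation of the spectral excess theorem. Examples at the end show the role of the comparison between $\varepsilon_1$ and $\lambda_0$.

\begin{theorem}[Simple variation]\label{simple}
For any digraph $\G$ the following are equivalent:
\begin{itemize}
\item[\rm(i)] $\G$ is distance-regular;
\item[\rm(ii)] $m_0=1$, $\varepsilon_1=\lambda_0$ and $\varepsilon_\G=\varepsilon_d$;
\item[\rm(iii)] $m_0=1$, $\varepsilon_1=\lambda_0$ and $\delta_d=\sigma$.
\end{itemize}
\end{theorem}

\begin{proof}
A distance-regular digraph is connected, regular and normal. So by Corollary \ref{recognize} we may assume that $\G$ has these properties, and that $m_0=1$ and $\varepsilon_1=\lambda_0$. Now (i) and (ii) are equivalent by Theorem \ref{omidi}. Since $J/n$ is the orthogonal projection onto the $\lambda_0$-eigenspace,
\[
\prod_{i=1}^d(\A-\lambda_iI)=\frac{\pi_0}nJ .
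\]
Hence
\begin{equation}\label{eq:paths}
(\A^d)_{uv}=\frac{\pi_0}n\quad\text{if }\partial(u,v)=d,\qquad\text{and so}\qquad \varepsilon_\G=\Big(\frac{\pi_0}n\Big)^2\delta_d .
\end{equation}
By \eqref{eq:sigma}, (ii) and (iii) are equivalent.
\end{proof}

\begin{corollary}
A digraph with the same spectrum and the same $\delta_d$ as a distance-regular digraph is distance-regular.
\end{corollary}

In the same way, Corollary \ref{recognize} removes the hypothesis ``connected normal'' from the results of \cite{O} on digraphs cospectral with a geodetic distance-regular digraph or with a generalized odd graph.

The conditions of Theorem \ref{simple} can be merged into the equality case of one inequality. For a connected digraph with Perron vector $\alpha$, define the weighted excess
\[
\hat\varepsilon_\G=\frac1n\sum_{\partial(u,v)=d}\frac{\alpha_v}{\alpha_u}\big((\A^d)_{uv}\big)^2 .
\]
These weights differ from the ones in \cite{O}. Write $\cP_d=\sum_jc_jx^j$ and put $L=\sum_{j=1}^dj|c_j|n^j$. This positive constant depends only on the spectrum; we have not tried to make it small.

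\begin{theorem}[Weighted variation]\label{weighted}
Every connected digraph $\G$ satisfies
\begin{equation}\label{eq:weighted}
\hat\varepsilon_\G\leq\varepsilon_d+L^2(\lambda_0-\varepsilon_1),
\end{equation}
with equality if and only if $\G$ is distance-regular.
\end{theorem}

\begin{proof}
Let $B$ be as in \eqref{eq:B}. If $\partial(u,v)=d$, then $(\cP_d(B))_{uv}=\sqrt{\alpha_v/\alpha_u}\,(\A^d)_{uv}$. Hence $\hat\varepsilon_\G\leq\|\cP_d(B)\|^2$. Let $T=\Lambda+N$ be a Schur form of $B$. By \eqref{eq:schur}, $\|N\|^2=\lambda_0-\varepsilon_1$. The matrix $R=\cP_d(T)-\cP_d(\Lambda)$ is strictly upper triangular, so
\[
\|\cP_d(B)\|^2=\|\cP_d(T)\|^2=\varepsilon_d+\|R\|^2 .
\]
The operator norms of $T$ and $\Lambda$ are at most $\sqrt{n}\,\|B\|=\sqrt{n\lambda_0}\leq n$. So the identity $T^j-\Lambda^j=\sum_{a=0}^{j-1}T^aN\Lambda^{j-1-a}$ gives $\|R\|\leq (L/n)\|N\|$, and
\[
\hat\varepsilon_\G\leq\varepsilon_d+(L/n)^2(\lambda_0-\varepsilon_1).
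\]
This proves \eqref{eq:weighted}. Since $n\geq2$, the inequality is strict when $\varepsilon_1<\lambda_0$, and in that case $\G$ is not distance-regular. If $\varepsilon_1=\lambda_0$, then $\G$ is regular and normal, $\alpha$ is constant, and $\hat\varepsilon_\G=\varepsilon_\G$ by \eqref{eq:paths}. Theorem \ref{simple} completes the proof.
\end{proof}

\begin{example}\label{ex:bip}
The condition $\varepsilon_1=\lambda_0$ cannot be dropped from Theorem \ref{simple}(iii). For $s\geq3$ take
\[
\A=\begin{bmatrix}0&J_s-I_s\\ I_s&0\end{bmatrix}.
\]
This digraph is connected and not regular. Both diagonal blocks of $\A^2$ are $J_s-I_s$, so the eigenvalues are $\pm\sqrt{s-1}$, once each, and $\pm\ii$, each $s-1$ times. Thus $d=3$. Each of the four terms in the sum defining $\sigma$ equals $1$, so $\sigma=s/2$. The pairs at distance three are the $s^2$ ordered pairs in different parts that are not arcs. Hence $\delta_3=s/2=\sigma$.
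\end{example}

\begin{example}
A correction term is needed in \eqref{eq:weighted}. The line digraph of the complete digraph on three vertices satisfies $\A^2+\A=J$ and has spectrum $\{[2]^1,[0]^3,[-1]^2\}$. Here $\hat\varepsilon_\G=\varepsilon_\G=3$, whereas $\varepsilon_2=1$ by \eqref{eq:sigma}.
\end{example}

\begin{example}
In \cite{O} the inequality $\varepsilon_\G\leq\|p(\A)\|^2$ is proved for all connected digraphs, where $p$ is the monic orthogonal polynomial of degree $d$ for the matrix product $\langle\cdot,\cdot\rangle$. Without normality, equality there does not even imply weak distance-regularity.

Let $G$ be the adjacency matrix of the undirected $9$-cycle. Take as vertices its walks $x=(x_0,x_1,x_2)$, with an arc from $x$ to $y$ if $(y_0,y_1)=(x_1,x_2)$. Since $\tr\A^j=\tr G^j$ for $j\geq1$, the distinct eigenvalues are $0$ and the five non-zero eigenvalues of $G$, so $d=5$. For $j\geq2$ we have $(\A^j)_{xy}=(G^{j-2})_{x_2y_0}$. It follows that $\partial(x,y)=5$ exactly when $x_2$ and $y_0$ are at distance three in the cycle. The third distance matrix of the cycle is $G^3-3G$, so $\A_5=\A^5-3\A^3$. As $\A_5$ is orthogonal to $I,\A,\ldots,\A^4$, we get $p(\A)=\A_5$ and $\varepsilon_\G=\delta_5=\|p(\A)\|^2$. But the diagonal of $\A^2$ is not constant, so $\A_2$ is not a polynomial of degree two in $\A$.
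\end{example}

\section{Digraphs with girth at least three}

In this section, we replace the excess by the girth. The girth is the least $j\geq1$ with $\tr\A^j\neq0$, so it is determined by the spectrum. Let $e$ be the number of distinct non-zero eigenvalues, let $r$ be the sum of their multiplicities, and for $r>0$ put $\tau=n/r$. The {\it coclique extensions} of $\G$ are the digraphs with adjacency matrix $\A\otimes J_m$. They have the same $g$ and the same $e$ as $\G$.

\begin{theorem}[{\cite{Da}}]\label{damerell}
A distance-regular digraph of girth at least three is short or long. The long ones are precisely the coclique extensions, with $m\geq2$, of the short ones.
\end{theorem}

\begin{lemma}\label{girth}
Every digraph with a cycle satisfies $g\leq e$. A distance-regular digraph with $g\geq3$ satisfies $g=e$, and if it is short, then $g=d+1$.
\end{lemma}

\begin{proof}
As $\tr\A^g>0$, we have $e\geq1$. If $g>e$, then $\sum_{\lambda_i\neq0}m_i\lambda_i^j=0$ for $1\leq j\leq e$, contradicting the non-singularity of a Vandermonde matrix. For a short distance-regular digraph we get $g\leq e\leq d+1\leq D+1=g$. The long case follows from Theorem \ref{damerell}.
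\end{proof}

The next lemma describes the regular normal digraphs with $g=e$. For distance-regular digraphs, the last assertion of (i) is Damerell's stability property \cite{Da}.

\begin{lemma}\label{structure}
Let $\G$ be connected, regular and normal, with $g=e\geq3$. Let $\Pi$ be the orthogonal projection onto the column space of $\A$, and put
\[
W=\tau\Pi,\qquad P_j=\cP_j(\A),\qquad M_j=\frac{\langle J,P_j\rangle}{\langle P_j,P_j\rangle}P_j\qquad(1\leq j\leq g-1).
\]
\begin{itemize}
\item[\rm(i)] The entry $(M_j)_{uv}$ is positive if $\partial(u,v)=j$ and zero otherwise. If $\partial(u,v)=j$, then $\partial(v,u)=g-j$.
\item[\rm(ii)] The matrices $W,M_1,\ldots,M_{g-1}$ are pairwise orthogonal and their sum is $J$. Moreover, $M_1=\A$ and $M_{g-1}=\A^t$.
\item[\rm(iii)] We have $D\leq g$ and $W_{uv}\leq1$, and $W_{uv}=1$ if and only if $\partial(u,v)\in\{0,g\}$.
\item[\rm(iv)] For every vertex $u$ we have $\sum_vW_{uv}=\sum_vW_{uv}^2=\tau$.
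\end{itemize}
\end{lemma}

\begin{proof}
Let $F_j$ be the real span of $\A,\ldots,\A^j$, with $F_0=\{0\}$. Since $\A$ is diagonalizable with $g$ distinct non-zero eigenvalues, $F_g$ has dimension $g$ and contains every real polynomial in $\A$ without constant term. By normality and interpolation, $\A^t$, $\Pi$ and $J$ are such polynomials. In particular, $F_g$ is closed under transposition.

We have $\tr\A^j=0$ for $1\leq j<g$ and $\tr\A^g>0$. So $F_{g-1}$ consists of the matrices of trace zero in $F_g$. Thus $F_{g-1}$ is closed under transposition and is orthogonal to $I$. By the latter fact, $P_1,\ldots,P_j$ is an orthogonal basis of $F_j$ for each $j\leq g-1$.

If $a,b\geq1$ and $a+b<g$, then $P_aP_b\in F_{g-1}$, so $\langle P_a,P_b^t\rangle=\frac1n\tr(P_aP_b)=0$. Therefore the space $F_j^t$ of transposes is contained in the span of $P_{g-j},\ldots,P_{g-1}$. Comparing dimensions, we obtain
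\[
F_j^t=\spn\{P_{g-j},\ldots,P_{g-1}\}\qquad(0\leq j\leq g-1).
\]
Now $P_j^t$ lies in $F_j^t$ and is orthogonal to $F_{j-1}^t$. Hence
\begin{equation}\label{eq:dual}
P_j^t\ \text{ is a non-zero multiple of }\ P_{g-j}\qquad(1\leq j\leq g-1).
\end{equation}

(i) Suppose that $(P_j)_{uv}\neq0$. Then $u\neq v$ and $\partial(u,v)\leq j$, since $P_j\in F_j$ and $j<g$. By \eqref{eq:dual}, also $\partial(v,u)\leq g-j$. As $\partial(u,v)+\partial(v,u)\geq g$, both inequalities are equalities. Conversely, if $\partial(u,v)=j$, then $(P_j)_{uv}=(\A^j)_{uv}>0$. It follows that $\langle J,P_j\rangle>0$, which proves (i).

(ii) The rank of $\A$ is $r$, so $\tr W=n=\tr J$ and $J-W\in F_{g-1}$. Since $P_j\Pi=P_j$, we have $\langle P_j,W\rangle=\frac\tau n\tr P_j=0$. Expanding $J-W$ in the orthogonal basis $P_1,\ldots,P_{g-1}$ therefore gives $J-W=\sum_jM_j$. By the definition of $M_j$, if $P_j$ is a multiple of a $(0,1)$-matrix, then $M_j$ equals that matrix. This applies to $P_1=\A$, and by \eqref{eq:dual} to $P_{g-1}$.

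(iii) By (i) and (ii), $W_{uv}\leq1$, with equality exactly when $u=v$ or $\partial(u,v)\geq g$. Let $\partial(u,v)\geq g$. Then $\Pi_{uu}=\Pi_{vv}=\Pi_{uv}$. Since $\Pi$ is the Gram matrix of its own columns, its columns $u$ and $v$ are equal. The same is then true of $\A=\A\Pi$, so $u$ and $v$ have the same in-neighbours. If $x$ is one of them, then $\partial(u,x)=g-1$ by (i), and so $\partial(u,v)=g$.

(iv) This follows from $WJ=\tau J$, $WW^t=\tau W$ and $W_{uu}=1$.
\end{proof}

\begin{lemma}\label{criterion}
Under the hypotheses of Lemma \ref{structure} we have $\delta_g\leq\tau-1$, and the following are equivalent:
\begin{itemize}
\item[\rm(i)] $\G$ is distance-regular;
\item[\rm(ii)] $W$ is a $(0,1)$-matrix;
\item[\rm(iii)] $W$ has no negative entry;
\item[\rm(iv)] $\delta_g=\tau-1$.
\end{itemize}
\end{lemma}

\begin{proof}
Exactly $n(1+\delta_g)$ entries of $W$ are equal to $1$, and the squares of all entries add up to $n\tau$. This gives the inequality and the equivalence of (ii) and (iv). Since $W_{uv}\leq1$ and $\sum_{u,v}W_{uv}(1-W_{uv})=0$, (ii) and (iii) are equivalent.

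If (ii) holds, then Lemma \ref{structure} gives $\A_j=M_j$ for $1\leq j\leq g-1$ and $\A_g=W-I$. Here $W$ is a polynomial of degree $g$ in $\A$. So $\G$ is weakly distance-regular, and (i) follows from Theorem \ref{cfgm}. Conversely, let $\G$ be distance-regular and $1\leq j\leq g-1$. As $\A_j$ is a polynomial of degree $j$ in $\A$, the entries of $\A^j$ are constant on the pairs at distance $j$. Hence $P_j$ is a multiple of $\A_j$, and $M_j=\A_j$. Thus $W=J-\A_1-\cdots-\A_{g-1}$ is a $(0,1)$-matrix.
\end{proof}

\begin{theorem}\label{short}
For any digraph $\G$ of girth $g\geq3$ the following are equivalent:
\begin{itemize}
\item[\rm(i)] $\G$ is a short distance-regular digraph;
\item[\rm(ii)] $\G$ is connected and normal, and $g=d+1$;
\item[\rm(iii)] $m_0=1$, $\varepsilon_1=\lambda_0$ and $g=d+1$.
\end{itemize}
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii): Use Theorem \ref{cfgm} and Lemma \ref{girth}.

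(ii)$\Rightarrow$(iii): Let $\alpha$ be the Perron vector of length one. By normality, $\alpha\alpha^t=\pi_0^{-1}\prod_{i=1}^d(\A-\lambda_iI)$. This is a polynomial of degree $g-1$ in $\A$, so its diagonal is constant. Hence $\alpha$ is constant and $\G$ is regular. Now apply Corollary \ref{recognize}.

(iii)$\Rightarrow$(i): By Corollary \ref{recognize}, $\G$ is connected, regular and normal. By Lemma \ref{girth}, $d+1=g\leq e$. So $g=e$ and $\A$ is non-singular, which means that $W=I$. By Lemma \ref{criterion}, $\G$ is distance-regular and $\delta_g=0$.
\end{proof}

The condition $g=d+1$ alone is not sufficient, since the digraphs of Example \ref{ex:bip} satisfy it. For girth three the long digraphs can be included as well.

\begin{theorem}\label{three}
A digraph of girth three is distance-regular if and only if $m_0=1$, $\varepsilon_1=\lambda_0$ and $e=3$.
\end{theorem}

\begin{proof}
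The conditions are necessary by Corollary \ref{recognize} and Lemma \ref{girth}. If they hold, then Lemma \ref{structure} applies and gives $W=J-\A-\A^t$. This is a $(0,1)$-matrix, because $\G$ has no cycle of length two. Now use Lemma \ref{criterion}.
\end{proof}

\begin{example}\label{ex:z8}
Theorem \ref{three} does not extend to girth four. Consider the digraph on $\mathbb{Z}_8$ with arcs from $x$ to $x+1$ and $x+3$. It is connected, regular and normal, and its distinct eigenvalues are $\pm2$, $\pm\ii\sqrt2$ and $0$. Thus $g=e=4$. The vertices $2$ and $4$ are both at distance two from $0$, but they are reached by one and by two shortest paths respectively. So the digraph is not distance-regular.
\end{example}

For girth four we can still give a sufficient condition in terms of the spectrum. Its proof adapts the Schur product argument behind the Krein conditions for association schemes; see \cite[Section 2.3]{BCN}.

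\begin{lemma}\label{krein}
Let $\G$ be connected, normal and regular of degree $k$, with $g=e=4$. Let $\theta$ be a non-real eigenvalue with $\re\theta\geq0$. Then $\ell=n-2k-\tau$ is positive, and
\[
\kappa:=\tau+\frac{2\re(\theta^3)}{k^2}-\frac{(\tau+2\re\theta)^3}{\ell^2}\geq0 .
\]
If $\kappa=0$, then $\G$ is distance-regular.
\end{lemma}

\begin{proof}
We keep the notation of Lemma \ref{structure} and its proof. The matrices $W$, $\A$, $\A^t$ and $M_2=J-W-\A-\A^t$ form an orthogonal basis of $F_4$. Since their sum is $J$, their squared norms equal their row sums $\tau$, $k$, $k$ and $\ell$. In particular $\ell>0$. They act on the $\theta$-eigenspace as the scalars $\tau$, $\theta$, $\bar\theta$ and $-(\tau+2\re\theta)$.

Let $C$ be the orthogonal projection onto this eigenspace, scaled to have trace $n$. It lies in the complex span of $F_4$. If $X\in F_4$ acts on the eigenspace as $\xi$, then $\langle C,X\rangle=\bar\xi$. Hence
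\[
C=W+\frac{\bar\theta}k\A+\frac\theta k\A^t+cM_2,\qquad c=-\frac{\tau+2\re\theta}{\ell}<0 .
\]
The matrix $C$ is positive semidefinite, and by the Schur product theorem so is its entrywise cube. Therefore $\sum_{u,v}C_{uv}^3\geq0$.

On the arcs and their reverses $W$ and $M_2$ vanish, and these pairs contribute $2n\re(\theta^3)/k^2$ to the sum. On each of the other $n(n-2k)$ pairs we have $C_{uv}=w+c(1-w)$, where $w=W_{uv}$, and so
\[
C_{uv}^3=w+c^3(1-w)-(1-c)^2(1+2c)\,w(1-w)-(1-c)^3w^2(1-w).
\]
By Lemma \ref{structure}(iv), the sums of $w$, of $1-w$ and of $w(1-w)$ over these pairs are $n\tau$, $n\ell$ and $0$. It follows that
\[
0\leq\sum_{u,v}C_{uv}^3=n\kappa-(1-c)^3\sum_{u,v}W_{uv}^2(1-W_{uv}).
\]
Every term of the last sum is non-negative, so $\kappa\geq0$. If $\kappa=0$, then $W$ is a $(0,1)$-matrix, and $\G$ is distance-regular by Lemma \ref{criterion}.
\end{proof}

Apart from directed cycles and doubly regular tournaments (girth three), the short distance-regular digraphs known to us have girth four, and have order, degree and a non-real eigenvalue
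\begin{equation}\label{eq:LM}
4\beta^4,\qquad \beta(2\beta^2-1),\qquad \beta(\beta-1+\beta\ii),
\end{equation}
respectively, for an integer $\beta\geq2$. These parameters go back to Enomoto and Mena \cite{EM}, and Liebler and Mena \cite{LM} constructed such digraphs when $\beta$ is a power of two.

\begin{theorem}\label{cospectral}
Let $\G'$ be a distance-regular digraph of girth $g\geq3$, and let $\G$ be any digraph cospectral with $\G'$. Then $\G$ is distance-regular in each of the following cases:
\begin{itemize}
\item[\rm(i)] $\G'$ is short;
\item[\rm(ii)] $g=3$;
\item[\rm(iii)] $\G'$ is a coclique extension of a directed cycle;
\item[\rm(iv)] $\G'$ is a coclique extension of a short distance-regular digraph of girth four with parameters \eqref{eq:LM}.
\end{itemize}
\end{theorem}

\begin{proof}
Cases (i) and (ii) follow from Theorems \ref{short} and \ref{three}. In all cases $\G$ is connected, regular and normal with $g=e$, by Corollary \ref{recognize} and Lemma \ref{girth}. Let $k$ be its degree.

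In case (iii) all non-zero eigenvalues have modulus $k$. Hence $\A\A^t=k^2\Pi$, so $W$ has no negative entry and Lemma \ref{criterion} applies.

In case (iv) let $n=4m\beta^4$, and put $a=2\beta^2-1$ and $b=2\beta^2-2\beta+1$. By Lemma \ref{girth} the short digraph has no eigenvalue $0$, so $\tau=m$. Also $k=m\beta a$, and $\theta=m\beta(\beta-1+\beta\ii)$ is an eigenvalue of $\G$. Then
\[
\ell=mab,\qquad\tau+2\re\theta=mb,\qquad\re(\theta^3)=-m^3\beta^3(\beta-1)(2\beta^2+2\beta-1).
\]
Consequently
\[
\kappa=\frac m{a^2}\Big(a^2-2\beta(\beta-1)(2\beta^2+2\beta-1)-b\Big)=0,
\]
and $\G$ is distance-regular by Lemma \ref{krein}.
\end{proof}

We do not know whether the conclusion of Theorem \ref{cospectral} holds for every long distance-regular digraph $\G'$. By Lemmas \ref{structure} and \ref{criterion}, a digraph cospectral with $\G'$ has diameter at most $g$, and it is distance-regular exactly when $\delta_g=\tau-1$. Example \ref{ex:z8} is not a counterexample, since there $\tau=4/3$ is not an integer. A counterexample would require a short distance-regular digraph of girth at least four that is not a directed cycle and is not one of those in (iv).

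\end{document}
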